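\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theoa}{Theorem 1}
\newtheorem*{theob}{Theorem 2}
\newtheorem*{theoc}{Theorem 3}
\newtheorem*{theod}{Theorem 4}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand\V{\mathcal{V}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathcal{A}}
\newcommand\VCat{\V\text{-}\mathrm{Cat}}
\newcommand\VOper{\V\text{-}\mathrm{Oper}}
\newcommand\sOper{\mathrm{sOper}}
\newcommand\Alg{\mathrm{Alg}}
\newcommand\Mor{\mathrm{Mor}}
\newcommand\alg{\mathrm{alg}}
\newcommand\gr{\mathrm{gr}}
\newcommand\op{\mathrm{op}}
\newcommand\Jloc{\mathcal{J}_{\mathrm{loc}}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
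\newcommand\Col{\operatorname{Col}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\cl{\operatorname{cl}}
\newcommand\id{\operatorname{id}}
\newcommand\bc{\mathbf{c}}
\newcommand\bx{\mathbf{x}}
\newcommand\N{\mathbb{N}}

\begin{document}
\title{Morita homotopy theory for enriched categories and operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Morita model structures on the categories of small categories and of coloured operads enriched in a combinatorial symmetric monoidal model category. They exist if and only if the transferred model structures with a fixed set of colours exist. We describe their weak equivalences in terms of modules and algebras. On simplicial operads we construct a second, left proper, model structure whose weak equivalences are exactly the maps inducing Quillen equivalences on algebras, with no $\Sigma$-cofibrancy assumption. An example shows that a model structure with such weak equivalences does not exist over every base.
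\end{abstract}

\maketitle

\section*{Introduction}

A functor between small categories induces an equivalence on presheaves precisely when it is fully faithful and every object of its target is a retract of an object in its image. In the enriched setting retracts have to be replaced by Lawvere's Cauchy completion~\cite{Law73}, which depends on the base. It adjoins direct sums for linear categories, and also shifts and cones for DG-categories. The corresponding notion for enriched $\infty$-categories is developed by Reutter and Zetto in~\cite{RZ}.

Model structures with Morita equivalences as weak equivalences have been constructed for particular bases: by Tabuada for DG-categories~\cite{Tab05}, by Dell'Ambrogio and Tabuada for linear categories~\cite{DT14}, and by Caviglia and Guti\'errez for simplicial categories and simplicial operads~\cite[Theorems 1 and 3]{CG19}. The Morita localization of spectral categories is studied in~\cite{BGT13}. In contrast, Dwyer--Kan model structures are known over large classes of bases, by work of Berger--Moerdijk~\cite{BM13} and Muro~\cite{Mu15} for categories and of Caviglia~\cite{Cav14} for operads. These need not be left proper, even for simplicial operads~\cite{HRY}. The general localization theorems therefore yield only semi-model structures~\cite{Bar10}, \cite{BW24}.

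The purpose of this paper is to remove two restrictions from Theorems 1 and 3 of~\cite{CG19}. The first is that the base is the category of simplicial sets. The second is that the weak equivalences of operads agree with the maps inducing Quillen equivalences on algebras only between $\Sigma$-cofibrant operads.

Let $\V$ be a combinatorial symmetric monoidal model category, and let $\K$ be the category $\VCat$ of small $\V$-categories or the category $\VOper$ of coloured $\V$-operads. We call $\K$ \emph{admissible} if, for every set $C$, its objects with set of colours $C$ carry the model structure transferred from $\V$. A \emph{Morita weak equivalence} is a homotopically fully faithful map whose image detects weak equivalences of modules over a cofibrant replacement of the underlying category of the target (Definition~\ref{def:morita}).

\begin{theoa}
There is a model structure $\K_{\Mor}$ whose weak equivalences are the Morita weak equivalences and whose trivial fibrations are the local trivial fibrations surjective on colours if and only if $\K$ is admissible. It is then combinatorial. Moreover:
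\begin{itemize}
\item[{\rm (i)}] It is a left Bousfield localization of the Dwyer--Kan model structure whenever the latter exists. If $\V$ satisfies the monoid axiom, its fibrant $\V$-categories are the Dwyer--Kan fibrant ones that are Cauchy complete.
\item[{\rm (ii)}] A map of operads is a fibration if and only if it is a local fibration and its underlying functor is a fibration in $\VCat_{\Mor}$.
\end{itemize}
\end{theoa}

This is proved in Theorems~\ref{thm:cat} and~\ref{thm:oper} and Proposition~\ref{prop:fibrant}. We assume neither properness, nor a cofibrant unit, nor stability of weak equivalences under filtered colimits. For categories, admissibility follows from the monoid axiom, so the theorem applies to every base covered by Muro's theorem. The main tool is a description of the homotopically fully faithful cofibrations by an extension property for algebras in presheaf categories (Proposition~\ref{prop:extension}). It avoids any analysis of pushouts of operads.

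To compare with algebras, let $K$ be a cofibrant replacement of the unit, and consider two conditions on $\V$:
\begin{itemize}
\item[(U)] The map $K\otimes X\to X$ is a weak equivalence for every $X$.
\item[(S)] A coproduct $g\sqcup h$ is a weak equivalence if and only if $g$ and $h$ are.
\end{itemize}
Both hold for simplicial sets, chain complexes and symmetric spectra.

\begin{theob}
Let $\K$ be admissible and let $f\colon O\to P$ be a map between cofibrant objects.
\begin{itemize}
\item[{\rm (i)}] If $f$ is a Morita weak equivalence, then $f_!:\Alg(O)\rightleftarrows\Alg(P):f^*$ is a Quillen equivalence.
\item[{\rm (ii)}] The converse holds for categories under {\rm (U)}, and for operads under {\rm (U)} and {\rm (S)}.
\item[{\rm (iii)}] Under {\rm (U)} alone, a map of cofibrant operads is a Morita weak equivalence if and only if it induces a Quillen equivalence on $\N$-graded algebras.
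\end{itemize}
\end{theob}

The proof is in Section~\ref{sect:algebras}. For operads in symmetric spectra, and for DG-operads in characteristic zero, it follows that the weak equivalences of $\VOper_{\Mor}$ are exactly the maps inducing Quillen equivalences. This is false for simplicial operads, as a cofibrant resolution of the commutative operad shows. It can be repaired by enlarging the class of cofibrations (Theorem~\ref{thm:alg} and Corollary~\ref{cor:compare}).

\begin{theoc}
There is a left proper combinatorial model structure $\sOper_{\alg}$ on simplicial coloured operads in which a map between arbitrary operads is a weak equivalence if and only if it induces a Quillen equivalence on algebras. The identity $\sOper_{\Mor}\to\sOper_{\alg}$ is a left Quillen functor. Its derived functor is fully faithful and is not an equivalence.
\end{theoc}

These weak equivalences were identified in terms of algebraic theories by Rezk~\cite{Re02} for fixed colours and by Caviglia--Guti\'errez~\cite{CG18} in general. For one colour, Berger and Moerdijk mention in~\cite[\S 3.3]{BM03} a model structure on simplicial operads with Rezk's weak equivalences.

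One would like a model structure as in Theorem 3 over every admissible base. This is impossible, whatever cofibrations are chosen.

\begin{theod}
There is a combinatorial symmetric monoidal model category $\V$ with cofibrant unit such that $\VCat$ and $\VOper$ are admissible, but neither has a model structure whose weak equivalences are the maps inducing Quillen equivalences on algebras.
\end{theod}

We do not determine all the bases for which such a model structure exists.

\bigskip
\noindent{\bf Organization of the paper.} Section 1 studies cofibrations of enriched categories and operads. Sections 2 and 3 construct the Morita model structures for categories and for operads, and Section 3 also contains the comparison with algebras. Theorem 3 is proved in Section 4 and Theorem 4 in Section 5.

\section{Cofibrations of enriched categories and operads}

We first fix the terminology. We then prove that homotopically fully faithful cofibrations are stable under pushouts and transfinite compositions. The arguments treat categories and operads together; for categories one only considers unary operations.

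\subsection{Enriched operads and their algebras}

Throughout, $\V$ is a combinatorial closed symmetric monoidal model category in the sense of~\cite[Definition 4.2.6]{Ho99}, with unit $\mathbf{1}$. The unit axiom is equivalent to asking that $Z\to\Hom(K,Z)$ be a weak equivalence for every fibrant $Z$~\cite[Lemma 4.2.7]{Ho99}.

Operads are symmetric and may have constants. We write $\Col(O)$ for the set of colours of $O$, and $O(\bc;d)$ for the operations with inputs $\bc=(c_1,\dots,c_n)$ and output $d$. The fully faithful functor $j_!\colon\VCat\to\VOper$ regards a category as an operad with only unary operations. Its right adjoint $j^*$ takes the underlying category. Both categories are locally presentable. We write $\K_C$ for the subcategory of $\K$ with fixed set of colours $C$, and $P|_C$ for the full suboperad of $P$ on a subset $C$ of its colours. A map $f\colon O\to P$ factors as $O\to f^*P\to P$, where the first map is the identity on colours and the second is fully faithful.

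A map $f$ is \emph{homotopically fully faithful}, a \emph{local fibration} or a \emph{local trivial fibration} if all the maps $O(\bc;d)\to P(f\bc;fd)$ are weak equivalences, fibrations or trivial fibrations, respectively. The \emph{trivial fibrations} of $\K$ are the local trivial fibrations surjective on colours, and the \emph{cofibrations} are the maps with the left lifting property with respect to them.

Let $\eta$ be the initial operad with one colour, and let $C_n[X]$ be the operad with colours $0,\dots,n$ freely generated by $X$ in the signature $(1,\dots,n;0)$. The cofibrations are generated by the set $\mathcal I$ consisting of $\emptyset\to\eta$ and the maps $C_n[i]$, for $i$ a generating cofibration of $\V$. They are injective on colours, and we treat them as inclusions of sets of colours. A map in $\K_C$ is a cofibration if and only if it lifts against the trivial fibrations in $\K_C$. The small object argument gives a functorial trivial fibration $QO\to O$, the identity on colours, with $QO$ cofibrant.

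Let $\Jloc$ consist of the maps $C_n[j]$, for $j$ a generating trivial cofibration of $\V$. By the transfer principle~\cite[Theorem 11.3.2]{Hi03}, $\K$ is admissible if and only if every relative $\Jloc$-cell complex is homotopically fully faithful. In particular, if $\VOper$ is admissible, then so is $\VCat$. The monoid axiom implies that $\VCat$ is admissible; see~\cite[Section 3]{Mu15}.

We shall use algebras in a category $\A$ of $\V$-presheaves on a small $\V$-category $B$. When $\K=\VOper$, we take $B$ symmetric monoidal and give $\A$ the Day convolution product. When $\K=\VCat$, an algebra is a $\V$-functor to $\A$. We write $\Alg(O)$ for the algebras in $\V$ itself; for a category these are the left modules.

\begin{lemma}\label{lem:ff}
If $f\colon O\to P$ is fully faithful, then the unit $A\to f^*f_!A$ is an isomorphism for every $O$-algebra $A$ in $\A$.
\end{lemma}
\begin{proof}
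For free algebras this follows from the formula for a free algebra. Every algebra is a reflexive coequalizer of free ones, and $f^*$ and $f_!$ preserve reflexive coequalizers.
\end{proof}

\subsection{Transfer of algebra structures}

Define the fibrations and trivial fibrations of $\A$ objectwise. The maps with the left lifting property with respect to them are called \emph{anodyne maps} and \emph{cofibrations}, respectively. They are generated by the maps $j\otimes y(b)$ and $i\otimes y(b)$, where $y(b)$ is representable. We obtain two weak factorization systems. The pullback-hom of a cofibration and a fibration is a fibration in $\V$, which is trivial if the first map is anodyne or the second is trivial.

Adapting a term of Muro~\cite{Mu15}, we call $M\in\A$ \emph{pseudo-cofibrant} if the functor $\Hom(M,-)\colon\A\to\V$ preserves fibrations and trivial fibrations. Representables and cofibrant objects are pseudo-cofibrant. So is the target of a cofibration with pseudo-cofibrant source.

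By adjunction, $M$ is pseudo-cofibrant if and only if $i\otimes M$ is always a cofibration and $j\otimes M$ is always anodyne. In the monoidal case, tensoring with a representable preserves both sets of generators. Hence tensoring with a pseudo-cofibrant object preserves cofibrations and anodyne maps. It follows that finite tensor products of pseudo-cofibrant objects are pseudo-cofibrant, and that finite tensor products of anodyne maps between such objects are anodyne.

The next lemma is a relative form of the transfer argument of~\cite[Theorem 3.5]{BM03}. We write $M_{\bx}=M_{x_1}\otimes\dots\otimes M_{x_n}$.

\begin{lemma}\label{lem:transfer}
Let $i\colon E\to R$ be a cofibration and $C=\Col(E)$. Let $N$ be an $R$-algebra in $\A$, and let $\varphi_x\colon M_x\to N_x$, for $x\in\Col(R)$, be maps with pseudo-cofibrant sources. Suppose that $(M_c)_{c\in C}$ is an $E$-algebra and that $(\varphi_c)_{c\in C}$ is a map of $E$-algebras.
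\begin{itemize}
\item[{\rm (i)}] If the $\varphi_x$ are trivial fibrations, then the action of $E$ extends to an action of $R$ on $M$ for which $\varphi$ is a map of $R$-algebras.
\item[{\rm (ii)}] The same holds if $\K$ is admissible, $i$ is a trivial cofibration in $\K_C$, and the $\varphi_x$ are fibrations.
\item[{\rm (iii)}] Suppose that such an extension is given. Let $\varphi_x=\psi_x\alpha_x$, where $\alpha_x\colon M_x\to M'_x$ is anodyne, $\psi_x$ is a fibration, and $\alpha_c=\id$ for $c\in C$. Then the action of $E$ extends to an action of $R$ on $M'$ for which $\psi$ is a map of $R$-algebras.
\end{itemize}
\end{lemma}
\begin{proof}
Pull back the map of endomorphism operads $\End(M\to N)\to\End(N)$ along $R\to\End(N)$. The resulting operad has
\[
R_\varphi(\bx;x)=R(\bx;x)\times_{\Hom(M_{\bx},N_x)}\Hom(M_{\bx},M_x).
\]
The action of $E$ is a lift $E\to R_\varphi$ of $i$, and we need a section of $R_\varphi\to R$ extending it. Since $M_{\bx}$ is pseudo-cofibrant, this projection is a trivial fibration in case (i) and a fibration of $\K_C$ in case (ii).

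For (iii), pull back $\End(M\to M'\to N)\to\End(M\to N)$ along the given action of $R$. In each signature, the projection of this pullback to $R$ is a base change of
\[
\Hom(M'_{\bx},M'_x)\longrightarrow \Hom(M_{\bx},M'_x)\times_{\Hom(M_{\bx},N_x)}\Hom(M'_{\bx},N_x).
\]
This is a trivial fibration, because $M_{\bx}\to M'_{\bx}$ is anodyne and $\psi_x$ is a fibration. We conclude by lifting $i$ as before.
\end{proof}

\subsection{Homotopically fully faithful cofibrations}

Let $E\to R$ be a cofibration, let $C=\Col(E)$, and choose a factorization
\[
E\longrightarrow E_1\xrightarrow{\ p\ } R|_C
\]
in $\K_C$. Let $\A$ be the category of right $E_1$-modules. For categories these are the presheaves on $E_1$. For operads they are the presheaves on the symmetric monoidal envelope of $E_1$, whose objects are the finite sequences in $C$. The representables $y(c)=E_1(-;c)$ form an $E_1$-algebra, and $\End(y)=E_1$ by the Yoneda lemma. The right modules $N_x=R(-;x)$, for $x\in\Col(R)$, form an $R$-algebra. The map $p$ gives a map of $E$-algebras $\varphi_c\colon y(c)\to N_c$, which consists of (trivial) fibrations if $p$ is a local (trivial) fibration.

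\begin{lemma}\label{lem:retract}
If $(\varphi_c)_{c\in C}$ is the restriction to $E$ of a map of $R$-algebras $M\to N$, then $E\to R|_C$ is a retract of $E\to E_1$.
\end{lemma}
\begin{proof}
The action on $M$ restricts to a map $r\colon R|_C\to\End(y)=E_1$ under $E$. Under the identification $\Hom(y(\bc),N_c)=R(\bc;c)$, its compatibility with $\varphi$ says that $pr=\id$.
\end{proof}

The following is a version for operads of the interval cofibrancy theorem of~\cite{BM13} and of~\cite[Theorem 7.13]{Mu15}. It does not require admissibility.

\begin{propo}\label{prop:restrict}
If $E\to R$ is a cofibration and $C=\Col(E)$, then $E\to R|_C$ is a cofibration.
\end{propo}
\begin{proof}
Choose $E\to E_1$ to be a cofibration and $p$ a trivial fibration. Put $M_c=y(c)$ for $c\in C$. For $x\notin C$, choose a trivial fibration $M_x\to N_x$ with cofibrant source. Now apply Lemmas~\ref{lem:transfer}(i) and~\ref{lem:retract}.
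\end{proof}

\begin{defi}
A map $i\colon E\to R$ has the \emph{extension property} if the following holds for every $\A$ and every $R$-algebra $N$ in $\A$. Each colourwise fibration of $E$-algebras $M\to i^*N$ with all $M_c$ pseudo-cofibrant is the restriction of a colourwise fibration of $R$-algebras $M'\to N$ with all $M'_x$ pseudo-cofibrant.
\end{defi}

\begin{propo}\label{prop:extension}
Let $\K$ be admissible. A cofibration is homotopically fully faithful if and only if it has the extension property.
\end{propo}
\begin{proof}
Let $i\colon E\to R$ be a cofibration and $C=\Col(E)$. Suppose that $i$ has the extension property. Choose $E\to E_1$ to be a trivial cofibration and $p$ a fibration in $\K_C$. By Lemma~\ref{lem:retract}, $E\to R|_C$ is a retract of $E\to E_1$, so $i$ is homotopically fully faithful.

Conversely, let $i$ be homotopically fully faithful and let $M\to i^*N$ be as in the definition. By Proposition~\ref{prop:restrict}, $E\to R|_C$ is a trivial cofibration in $\K_C$. By Lemma~\ref{lem:transfer}(ii), we can make $M\to i^*N$ into a map of $R|_C$-algebras. Let $L$ be the image of $M$ under the left adjoint along $R|_C\to R$. There is a map of $R$-algebras $L\to N$, and by Lemma~\ref{lem:ff} we may arrange that it restricts to the given map.

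For $x\notin C$, choose a trivial fibration $L'_x\to L_x$ with cofibrant source, and put $L'_c=M_c$ for $c\in C$. Lemma~\ref{lem:transfer}(i) gives a map of $R$-algebras $L'\to L\to N$ that still restricts to the given map of $E$-algebras. Finally, for $x\notin C$, factor $L'_x\to N_x$ as an anodyne map followed by a fibration, and apply Lemma~\ref{lem:transfer}(iii).
\end{proof}

\begin{coro}\label{cor:saturated}
If $\K$ is admissible, then the homotopically fully faithful cofibrations are stable under arbitrary pushouts and under transfinite compositions.
\end{coro}
\begin{proof}
A map of algebras over a colimit of operads is the same as a compatible family of maps of algebras over the terms. Every colour of the colimit comes from one of the terms. Hence the extension property is stable under both operations.
\end{proof}

For strictly full inclusions, stability under pushouts is well known; see~\cite[Proposition 3.1]{St14} and~\cite[Lemma 1.29]{CM13}.

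\begin{lemma}\label{lem:unit}
Let $\K$ be admissible. Then $\Alg(O)$ has the projective model structure for every $O$ in $\K$. If $f\colon O\to P$ is a homotopically fully faithful cofibration, then $A\to f^*f_!A$ is a weak equivalence for every $O$-algebra $A$.
\end{lemma}
\begin{proof}
Let $C=\Col(O)$. For operads, consider the functor $O/\K_C\to\Alg(O)$ that takes constants. Its left adjoint is the enveloping operad $A\mapsto O_A$, and the constants of $O_A$ are $A$ (cf.~\cite{BM09}; this is clear for free algebras and follows in general by reflexive coequalizers). For categories, let $O_A$ be obtained from $O$ by adding an object $\star$ with $O_A(\star,-)=A$ on $C$. This is left adjoint to $D\mapsto D(\star,-)$.

In both cases $A\mapsto O_A$ sends relative cell complexes on the generating trivial cofibrations of algebras to relative $\Jloc$-cell complexes. The former are therefore weak equivalences, and the transfer principle applies.

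For the second claim, Lemma~\ref{lem:ff} and Proposition~\ref{prop:restrict} reduce us to a trivial cofibration $f$ in $\K_C$. By adjunction, $O_A\to P_{f_!A}$ is a pushout of $f$. It is thus a weak equivalence, and $A\to f^*f_!A$ is among its components.
\end{proof}

Since $f^*$ preserves all weak equivalences, a map $f$ induces a Quillen equivalence if and only if its unit is a weak equivalence on cofibrant algebras and $f^*$ reflects weak equivalences~\cite[Corollary 1.3.16]{Ho99}. We use this without further comment.

\section{The Morita model structure for enriched categories}

In this section we introduce the Cauchy closure of a set of objects, which takes the place of closure under retracts. We then construct the Morita model structure on $\VCat$ and identify its fibrant objects.

\subsection{The Cauchy closure}

\begin{defi}\label{def:morita}
Let $S$ be a set of objects of a $\V$-category $D$. The \emph{Cauchy closure} $\cl(S)$ consists of the objects $d$ such that every map of left $QD$-modules that is a weak equivalence at all objects of $S$ is a weak equivalence at $d$. For an operad $P$, closures are taken in $j^*P$.

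A map $f\colon O\to P$ in $\K$ is \emph{Cauchy dense} if the closure of its image is $\Col(P)$. It is a \emph{Morita weak equivalence} if it is Cauchy dense and homotopically fully faithful.
\end{defi}

Any two trivial fibrations onto $D$ that have cofibrant source and are the identity on objects factor through each other. So any of them can be used in place of $QD\to D$. In particular, if $D$ is cofibrant we may use $D$-modules.

Let $\pi_0D$ be the category with morphisms $\Ho(\V)(\mathbf 1,D(x,y))$. A \emph{Dwyer--Kan equivalence} is a homotopically fully faithful map $f$ such that $\pi_0j^*f$ is essentially surjective.

\begin{lemma}\label{lem:closure}
Let $g\colon D\to D'$ be a $\V$-functor and $S$ a set of objects of $D$.
\begin{itemize}
\item[{\rm (i)}] The operator $\cl$ is monotone, $S\subseteq\cl(S)=\cl(\cl(S))$, and $g(\cl(S))\subseteq\cl(gS)$.
\item[{\rm (ii)}] A retract in $\pi_0D$ of an object of $S$ lies in $\cl(S)$.
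\item[{\rm (iii)}] A map of left or right $D$-modules that is a weak equivalence on $S$ is a weak equivalence on $\cl(S)$.
\item[{\rm (iv)}] If $\VCat$ is admissible, $g$ is homotopically fully faithful and $g(d)\in\cl(gS)$, then $d\in\cl(S)$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the definition, by restricting modules along $Qg$. For (ii), the functor $\V\to\Ho(\V)$ is lax monoidal, so a map of $QD$-modules gives a natural transformation of functors $\pi_0D\to\Ho(\V)$.

Part (iii) is clear for left modules. A map $\varphi$ of right modules gives a $\V$-functor from the cofibrant category $(QD)^{\op}$ to the arrow category of $\V$. By Lemma~\ref{lem:transfer}(i) with $E=\emptyset$, it is objectwise weakly equivalent to a map $\varphi'$ of right $QD$-modules with cofibrant values. For fibrant $Z$, the map $\Hom(\varphi',Z)$ of left $QD$-modules is a weak equivalence on $S$, and hence at each $d\in\cl(S)$. Since $Z$ is arbitrary, $\varphi'_d$ is a weak equivalence.

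For (iv), suppose first that $g$ is injective on objects. Factor $QD\to D'$ as a cofibration $k\colon QD\to\widetilde D$ followed by a trivial fibration that is the identity on objects. Then $k$ is homotopically fully faithful. Let $\varphi$ be a map of left $QD$-modules that is a weak equivalence on $S$. By Lemma~\ref{lem:unit} it is weakly equivalent to $k^*k_!\varphi$. So $k_!\varphi$ is a weak equivalence on $gS$, hence at $g(d)$, and therefore $\varphi$ is one at $d$.

In general, choose a representative in each non-empty fibre of $g$ on objects. As $\pi_0g$ is fully faithful, every object is isomorphic in $\pi_0D$ to its representative. Apply the previous case to the full subcategory on the representatives, and use (i) and (ii).
\end{proof}

\begin{propo}\label{prop:W}
Let $\K$ be admissible. The Morita weak equivalences contain the Dwyer--Kan equivalences, are closed under retracts and have the two out of three property. The cofibrations that are Morita weak equivalences are stable under pushouts and transfinite compositions.
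\end{propo}
\begin{proof}
The first claim is Lemma~\ref{lem:closure}(ii). Closure under retracts and under composition follows from Lemma~\ref{lem:closure}(i).

Let $f\colon O\to P$ and $g\colon P\to R$ be maps such that $gf$ is a Morita weak equivalence. If $g$ is one too, then $f$ is homotopically fully faithful, and it is Cauchy dense by Lemma~\ref{lem:closure}(iv). Suppose instead that $f$ is one. Then $g$ is Cauchy dense, and
\[
P(x_1,\dots,x_n;x)\longrightarrow R(gx_1,\dots,gx_n;gx)
\]
is a weak equivalence when all the variables lie in the image of $f$. This is a map of left $j^*P$-modules in $x$ and of right $j^*P$-modules in each $x_k$. Applying Lemma~\ref{lem:closure}(iii) to one variable at a time shows that it is always a weak equivalence.

For the last claim, by Corollary~\ref{cor:saturated} only density has to be checked. Every colour of a pushout or of the colimit of a chain comes from one of its terms. So density follows from Lemma~\ref{lem:closure}(i), by transfinite induction in the case of a chain.
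\end{proof}

\subsection{The Morita model structure}

\begin{lemma}\label{lem:accessible}
If $\VCat$ is admissible, then the Morita weak equivalences form an accessible and accessibly embedded subcategory of the arrow category of $\VCat$.
\end{lemma}
\begin{proof}
Given $f\colon B\to D$, let $u\colon f^*QD\to QD$ be the fully faithful functor that agrees with $f$ on objects. For $d\in D$, consider the cofibrant module $F_d=K\otimes QD(d,-)$. Choose a trivial fibration $G_d\to u^*F_d$ with cofibrant source, and let $\varepsilon_d\colon u_!G_d\to F_d$ be its adjoint. We claim that $f$ is Cauchy dense if and only if every $\varepsilon_d$ is a weak equivalence.

By Lemma~\ref{lem:ff}, $\varepsilon_d$ is a weak equivalence on the image of $f$, which gives one implication. For the other, let $M\to M'$ be a map of $QD$-modules that is a weak equivalence on the image of $f$. By Lemma~\ref{lem:unit} we may assume that both modules are fibrant. If $\varepsilon_d$ is a weak equivalence, then there are weak equivalences
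\[
M(d)\longrightarrow\Hom(K,M(d))=\Hom(F_d,M)\longrightarrow\Hom(G_d,u^*M),
\]
and likewise for $M'$. Since $u^*M\to u^*M'$ is a weak equivalence between fibrant modules, $M(d)\to M'(d)$ is a weak equivalence. This proves the claim.

The pairs consisting of a $\V$-category and a left module form a locally presentable category. We can construct $G_d$ by the small object argument in this category, using the maps $(\eta,X)\to(\eta,X')$ with $X\to X'$ a generating cofibration of $\V$. All the constructions above are then accessible functors. Send $f$ to the family formed by the maps $B(b,b')\to D(fb,fb')$ and all the components of all the $\varepsilon_d$. This is an accessible functor to the category of set-indexed families of arrows of $\V$.

The weak equivalences of $\V$ form an accessible and accessibly embedded subcategory~\cite[Corollary A.2.6.6]{Lu09}, and hence so do the families of weak equivalences. By the claim, the Morita weak equivalences are the inverse image of the latter, and we conclude by~\cite[Remark 2.50]{AR94}.
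\end{proof}

\begin{theo}\label{thm:cat}
There is a model structure $\VCat_{\Mor}$ with the Morita weak equivalences and the cofibrations of Section 1 if and only if $\VCat$ is admissible. It is then combinatorial.
\end{theo}
\begin{proof}
We use Smith's theorem~\cite[Theorem 1.7]{Bek00}, \cite[Proposition 2.2]{Bar10}. It states that a set $\mathcal I$ and a class $\mathcal W$ of maps in a locally presentable category are the generating cofibrations and the weak equivalences of a combinatorial model structure if the following hold:
\begin{enumerate}
\item $\mathcal W$ is closed under retracts and has the two out of three property.
\item $\mathcal W$ contains the $\mathcal I$-injective maps.
\item The $\mathcal I$-cofibrations in $\mathcal W$ are stable under pushouts and transfinite compositions.
\item $\mathcal W$ is accessible and accessibly embedded in the arrow category.
\end{enumerate}
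If $\VCat$ is admissible, these conditions are Proposition~\ref{prop:W} and Lemma~\ref{lem:accessible}.

Conversely, suppose that the model structure exists. The maps in $\Jloc$ are cofibrations, homotopically fully faithful and bijective on objects. Hence all relative $\Jloc$-cell complexes are trivial cofibrations. In particular they are homotopically fully faithful, so $\VCat$ is admissible.
\end{proof}

\subsection{The Morita model structure as a localization}

The \emph{Dwyer--Kan model structure} on $\K$, when it exists, has the cofibrations of Section 1 and the Dwyer--Kan equivalences as weak equivalences. By Proposition~\ref{prop:W}, the Morita model structure is a left Bousfield localization of it. The Dwyer--Kan model structure on $\VCat$ exists under the monoid axiom~\cite[Theorem 1.1]{Mu15}.

We call a $\V$-category $D$ \emph{Cauchy complete} if every Morita weak equivalence with source $QD$ is a Dwyer--Kan equivalence.

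\begin{propo}\label{prop:fibrant}
Suppose that $\V$ satisfies the monoid axiom. A $\V$-category is fibrant in $\VCat_{\Mor}$ if and only if it is Dwyer--Kan fibrant and Cauchy complete.
\end{propo}
\begin{proof}
Let $D$ be Morita fibrant. Then it is Dwyer--Kan fibrant, and $QD$ is Morita fibrant. Let $g\colon QD\to E$ be a Morita weak equivalence and $h\colon E\to E'$ a Morita fibrant replacement. The two model structures have the same trivial fibrations, so $hg$ is a Dwyer--Kan equivalence by Ken Brown's lemma. Since $\pi_0h$ is fully faithful, $\pi_0g$ is essentially surjective.

Conversely, let $D$ be Dwyer--Kan fibrant and Cauchy complete. Choose a Morita trivial cofibration $D\to D'$ with fibrant target. It is a Dwyer--Kan equivalence, because $QD\to D'$ is one. Hence $D$ is a retract of $D'$.
\end{proof}

\section{The Morita model structure for enriched operads}

We now deduce the model structure for operads from the one for categories, and compare its weak equivalences with the maps inducing Quillen equivalences.

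\subsection{The Morita model structure}

\begin{theo}\label{thm:oper}
There is a model structure $\VOper_{\Mor}$ with the Morita weak equivalences and the cofibrations of Section 1 if and only if $\VOper$ is admissible. It is then combinatorial, and its fibrations are the local fibrations $f$ such that $j^*f$ is a fibration in $\VCat_{\Mor}$.
\end{theo}
\begin{proof}
Necessity is proved as in Theorem~\ref{thm:cat}. Suppose that $\VOper$ is admissible. Let $\mathcal G$ be a set of generating trivial cofibrations of $\VCat_{\Mor}$, and put $\mathcal J=\Jloc\cup j_!\mathcal G$. The $\mathcal J$-injective maps are the fibrations in the statement. We check the hypotheses of the recognition theorem~\cite[Theorem 2.1.19]{Ho99}.

The functor $j_!$ preserves cofibrations and Morita weak equivalences. By Proposition~\ref{prop:W}, every relative $\mathcal J$-cell complex is therefore a cofibration and a Morita weak equivalence. It follows also that every trivial fibration is a $\mathcal J$-injective Morita weak equivalence. Conversely, let $f$ be a $\mathcal J$-injective Morita weak equivalence. It is a local trivial fibration. It is also surjective on colours, since $j^*f$ is a fibration and a weak equivalence in $\VCat_{\Mor}$. The remaining hypotheses follow from Proposition~\ref{prop:W} and local presentability.
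\end{proof}

\subsection{Weak equivalences and categories of algebras}\label{sect:algebras}

For an operad $P$, let $P^{\gr}$ be the operad with colours $\Col(P)\times\N$ and
\[
P^{\gr}((c_1,w_1),\dots,(c_n,w_n);(d,w))=
\begin{cases}P(\bc;d)&\text{if }w=w_1+\dots+w_n,\\ \emptyset&\text{otherwise.}\end{cases}
\]
Its algebras are the \emph{$\N$-graded $P$-algebras}, and we refer to $w$ as the weight.

\begin{lemma}\label{lem:gr}
The functors $(-)^{\gr}$ and $j^*$ preserve cofibrant objects and Morita weak equivalences.
\end{lemma}
\begin{proof}
The category $j^*(P^{\gr})$ is a disjoint union of copies of $j^*P$, so the claim about weak equivalences is clear. The functor $(-)^{\gr}$ has a right adjoint. Its value on $R$ has as colours the sequences $X\colon\N\to\Col(R)$, and as operations from $(X_1,\dots,X_n)$ to $X$ the object
\[
\prod_{w_1,\dots,w_n}R(X_1(w_1),\dots,X_n(w_n);X(w_1+\dots+w_n)).
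\]
It preserves trivial fibrations, so $(-)^{\gr}$ preserves cofibrant objects.

The full suboperad of $P^{\gr}$ on the colours of weight one is $j_!j^*P$. If $P$ is cofibrant, so is this suboperad, by Proposition~\ref{prop:restrict} with $E$ the initial operad on these colours. Then $j^*P$ is cofibrant, since $j_!$ is fully faithful and preserves trivial fibrations.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $f$ be a trivial cofibration of $\K_{\Mor}$, between arbitrary objects. Its unit is a weak equivalence by Lemma~\ref{lem:unit}. A map of $P$-algebras is a map of left $j^*P$-modules, so $f^*$ reflects weak equivalences by Lemma~\ref{lem:closure}(iii). Thus $f$ induces a Quillen equivalence. Part (i) now follows from Ken Brown's lemma and the two out of three property for Quillen equivalences. Together with Lemma~\ref{lem:gr}, it gives the ``only if'' part of (iii).

From now on assume (U). Let $f$ be a functor between cofibrant categories that induces a Quillen equivalence. The unit at $K\otimes O(c,-)$ shows that $K\otimes O(c,d)\to K\otimes P(fc,fd)$ is a weak equivalence, so $f$ is homotopically fully faithful. It is Cauchy dense because $P$ is cofibrant and $f^*$ reflects weak equivalences.

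Next let $f$ be a map of cofibrant operads such that $f^{\gr}$ induces a Quillen equivalence. Fix $\bc=(c_1,\dots,c_n)$ and $d$. Put $w_k=m+(n+1)^k$ for $1\le k\le n$, where $m>n(n+1)^n$. The only solution of $\sum a_kw_k=\sum w_k$ in natural numbers is $a_1=\dots=a_n=1$. Indeed, the size of $m$ forces $\sum a_k=n$, and one then compares digits in base $n+1$. Consider the free graded algebra on one copy of $K$ in each colour $(c_k,w_k)$. The component of its unit at $(d,\sum w_k)$ is
\begin{equation}\label{eq:summand}
O(\bc;d)\otimes K^{\otimes n}\longrightarrow P(f\bc;fd)\otimes K^{\otimes n}.
\end{equation}
By (U), $f$ is homotopically fully faithful.

For a left $j^*P$-module $M$, let $A(M)$ be the graded $P$-algebra consisting of the constants of $P$ in weight $0$, of $M$ in weight $1$, and of the terminal object $*$ in higher weights. The action into weight $1$ inserts the constants into an operation and applies the resulting unary operation to $M$. If a map $\varphi$ of modules is a weak equivalence on the image of $f$, then $(f^{\gr})^*A(\varphi)$ is a weak equivalence. Hence so are $A(\varphi)$ and $\varphi$. As $j^*P$ is cofibrant by Lemma~\ref{lem:gr}, $f$ is Cauchy dense. This proves (iii).

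Finally, assume (S) and suppose that $f$ induces a Quillen equivalence on ungraded algebras. The map~\eqref{eq:summand} is a summand of the unit at the free algebra on copies of $K$ in the colours $c_1,\dots,c_n$, so it is a weak equivalence. For density, repeat the last paragraph with the ungraded algebra $c\mapsto P(\,;c)\sqcup M(c)\sqcup *$, in which all weights $\ge 2$ are sent to the last summand.
\end{proof}

\begin{rem}
Condition (S) cannot be omitted. Let $\V$ be the poset $\{0<1\}$ with the cartesian product and the \emph{discrete} model structure, whose weak equivalences are the isomorphisms and in which all maps are cofibrations and fibrations. Let $O$ be generated by an operation $c\to d$, and let $P$ have an additional operation $(c,c)\to d$. These cofibrant operads have the same algebras, but $O\to P$ is not homotopically fully faithful.
\end{rem}

Call $O$ \emph{rectifiable} if $QO\to O$ induces a Quillen equivalence. By the two out of three property, parts (i) and (ii) of Theorem 2 hold for maps between rectifiable objects.

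\begin{coro}
Let $\V$ be the category of chain complexes over a field of characteristic zero, or of symmetric spectra with a positive stable model structure as in~\cite{PS19}. Then $\VOper_{\Mor}$ exists, and its weak equivalences are exactly the maps inducing Quillen equivalences on algebras.
\end{coro}
\begin{proof}
Over these bases, the algebras over any coloured operad have the projective model structure, and local weak equivalences with fixed colours induce Quillen equivalences; see~\cite{PS18} and~\cite[Theorems 3.4.1 and 3.4.4]{PS19}. Operads with fixed colours are themselves algebras over a coloured operad. So $\VOper$ is admissible and all its objects are rectifiable.
\end{proof}

\begin{rem}
For simplicial sets, $\cl(S)$ consists of the retracts in $\pi_0D$ of objects of $S$. Indeed, if $d\in\cl(S)$, then the submodule of $QD(d,-)$ generated by its values on $S$ meets the component of $\id_d$. So Theorem 1 recovers the model structures of~\cite{CG19} on simplicial categories and operads. By Theorem 2, chain complexes give the model structure of~\cite{Tab05}, and modules over a commutative ring with the discrete model structure give that of~\cite{DT14}.
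\end{rem}

\section{The algebraic model structure for simplicial operads}

In this section $\V$ is the category of simplicial sets and $\K=\sOper$, which is admissible~\cite[Theorem 1.7]{CM13}. We call a map an \emph{algebraic weak equivalence} if it induces a Quillen equivalence on algebras. We first describe these maps, then show that they are stable under attaching cells with arbitrary isotropy, and finally construct the model structure.

\subsection{Algebraic weak equivalences}

For a $C$-coloured collection $M$, let $T_M$ be the associated endofunctor of $C$-indexed families of simplicial sets. For an operad $O$, the functor $T_O$ is the free algebra monad. Let $\Aut(\bc)$ be the group of permutations fixing the sequence $\bc$.

We use two standard facts. First, a levelwise weak equivalence of bisimplicial sets induces a weak equivalence on diagonals. Second, a map of $G$-simplicial sets that is a weak equivalence on the fixed points of all subgroups induces a weak equivalence on the orbits of every subgroup. The latter holds because all objects of the fixed point model structure are cofibrant and taking orbits is left Quillen.

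The following lemma is an explicit form of results in~\cite{Re02} and~\cite{CG18}.

\begin{lemma}\label{lem:criterion}
A map $f\colon O\to P$ is an algebraic weak equivalence if and only if:
\begin{itemize}
\item[{\rm (a)}] $T_OX\to T_{f^*P}X$ is a weak equivalence for every finite $\Col(O)$-coloured set~$X$;
\item[{\rm (b)}] every colour of $P$ is a retract in $\pi_0j^*P$ of a colour in the image of $f$.
\end{itemize}
\end{lemma}

The map in (a) is a coproduct of maps $O(\bc;d)/H\to P(f\bc;fd)/H$, where $H\subseteq\Aut(\bc)$ is a product of symmetric groups. Every signature occurs with $H$ trivial for a suitable $X$.

\begin{proof}
By Lemma~\ref{lem:ff}, $f$ and $O\to f^*P$ have the same unit. Rezk proved that a map of simplicial theories with fixed sorts induces a Quillen equivalence if and only if it is a weak equivalence on the free algebras on finite sets~\cite[Corollary 8.6]{Re02}. So (a) holds if and only if the unit of $f$ is a weak equivalence on cofibrant algebras. Condition (b) implies that $f^*$ reflects weak equivalences.

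Suppose that $f^*$ reflects weak equivalences, and let $A$ be the free $P$-algebra on one generator of colour $d$. The subalgebra generated by the elements with colour in the image of $f$ is weakly equivalent to $A$. So the generator is connected to a vertex $p(a_1,\dots,a_n)$, with each $a_k$ of some colour $fc_k$. The number of occurrences of the generator is constant on components. Hence one $a_k$ is a unary operation $d\to fc_k$ and the others are constants. Inserting these constants into $p$ gives a retraction of $a_k$ in $\pi_0j^*P$.
\end{proof}

Let $F$ be the free operad functor on $C$-coloured collections. The diagonal argument below is modelled on Rezk's treatment of left properness in~\cite{Re02}.

\begin{lemma}\label{lem:cells}
Let $O\to P$ be a map in $\sOper_C$ satisfying {\rm (a)}. For every monomorphism of collections $A\to B$ and every map $FA\to O$, the map
\[
O'=O\sqcup_{FA}FB\longrightarrow P\sqcup_{FA}FB=P'
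\]
satisfies {\rm (a)}.
\end{lemma}
\begin{proof}
By filtered colimits and diagonals, $T_OY\to T_PY$ is a weak equivalence for every family $Y$ of simplicial sets. Moreover, $T_M$ preserves weak equivalences for every collection $M$. To see this, we may assume by a diagonal argument that $M$ is discrete. Then $T_MY$ is a coproduct of quotients $(Y_{c_1}\times\dots\times Y_{c_n})/H$ with $H\subseteq\Aut(\bc)$. The fixed points of any subgroup on such a product are again a product of some of the $Y_{c_k}$, so the second standard fact applies.

Consider first the coproduct $O\sqcup FM$ in $\sOper_C$. Its algebras are the $O$-algebras $Z$ with a map $T_MZ\to Z$. Define
\[
Y_0=X,\qquad Y_{k+1}=X\sqcup T_MT_OY_k,\qquad Y=\operatorname{colim}_k Y_k.
\]
Then $Y\cong X\sqcup T_MT_OY$, so $T_OY$ is such an algebra. A map from $X$ to another one extends uniquely over $T_OY$, by induction on $k$. Thus $T_{O\sqcup FM}X=T_OY$, naturally in $O$; this is the formula for a sum of monads in~\cite{HPP06}. By induction on $k$ and the first paragraph, $O\sqcup FM\to P\sqcup FM$ satisfies (a).

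For the general case, form the two-sided bar construction
\[
\mathrm{Bar}_k(O)=O\sqcup(FA)^{\sqcup k}\sqcup FB=O\sqcup F(A^{\sqcup k}\sqcup B),
\]
which is augmented over $O'$. In each internal simplicial degree $m$, the collection $B_m$ is the coproduct of $A_m$ and its complement. So in that degree the augmented simplicial object has an extra degeneracy, which is preserved by $R\mapsto T_RX$. It follows that the diagonal of $T_{\mathrm{Bar}_\bullet(O)}X$ maps to $T_{O'}X$ by a weak equivalence, and similarly for $P$. By the case of coproducts, $T_{\mathrm{Bar}_k(O)}X\to T_{\mathrm{Bar}_k(P)}X$ is a weak equivalence for each $k$. The result follows by taking diagonals.
\end{proof}

\begin{lemma}\label{lem:ffpush}
The pushout of a fully faithful map of simplicial operads along a map injective on colours is fully faithful.
\end{lemma}
\begin{proof}
Give simplicial sets the discrete model structure. For this base $\sOper$ is admissible, the cofibrations are the maps injective on colours, and homotopically fully faithful means fully faithful. All operads are cofibrant, so the model structure of Theorem~\ref{thm:oper} is left proper. A fully faithful map is a trivial fibration followed by a full inclusion. Apply left properness to the first factor and Corollary~\ref{cor:saturated} to the second.
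\end{proof}

\subsection{The algebraic model structure}

Let $\mathcal I_{\alg}$ consist of $\emptyset\to\eta$ and the maps $FA\to FB$, where $C$ is a finite set and $A\to B$ is the map of $C$-coloured collections generated by
\[
\Aut(\bc)/H\times\partial\Delta[m]\longrightarrow\Aut(\bc)/H\times\Delta[m]
\]
in a signature $(\bc;d)$, for $H\subseteq\Aut(\bc)$ and $m\ge0$. A map $f\colon O\to P$ is $\mathcal I_{\alg}$-injective if and only if it is surjective on colours and all the maps $O(\bc;d)^H\to P(f\bc;fd)^H$ are trivial fibrations.

\begin{theo}\label{thm:alg}
There is a left proper combinatorial model structure $\sOper_{\alg}$ whose weak equivalences are the algebraic weak equivalences and whose cofibrations are generated by $\mathcal I_{\alg}$.
\end{theo}
\begin{proof}
Let $\mathcal W$ be the class of algebraic weak equivalences. By~\cite[Proposition A.2.6.13]{Lu09}, it is enough to check the following:
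\begin{enumerate}
\item $\mathcal W$ contains the isomorphisms, has the two out of three property, is closed under filtered colimits, and is generated under them by a set.
\item $\mathcal W$ contains the $\mathcal I_{\alg}$-injective maps.
\item If $f\colon O\to P$ is in $\mathcal W$ and $O\to O'$ is a pushout of a map in $\mathcal I_{\alg}$, then $f'\colon O'\to P'=P\sqcup_OO'$ is in $\mathcal W$.
\end{enumerate}

The first two properties in (1) hold for Quillen equivalences. Condition (a) says that a map of simplicial sets is a weak equivalence, namely the coproduct of all the components of the maps in (a), taken over all finite sequences of colours $X$. Condition (b) says that a map of sets is surjective, namely the map sending a retract diagram in $\pi_0j^*P$ with a chosen preimage of its larger object to its smaller object. Both maps depend on $f$ through functors that preserve filtered colimits. Weak equivalences and surjections form accessible classes closed under filtered colimits, so the same is true of $\mathcal W$. This proves (1).

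Condition (2) follows from Lemma~\ref{lem:criterion} and the comparison of fixed points with orbits.

In (3), the pushout along $\emptyset\to\eta$ adds an isolated colour, which preserves (a) and (b). Otherwise $O'=O\sqcup_{FA}FB$ for a monomorphism $A\to B$ of $\Col(O)$-coloured collections, and $f'$ clearly satisfies (b). Factor $f'$ as
\[
O'\longrightarrow f^*P\sqcup_{FA}FB\longrightarrow P'.
\]
The first map is the identity on colours and satisfies (a), by Lemma~\ref{lem:cells}. The second is fully faithful, by Lemma~\ref{lem:ffpush}. Hence $f'$ satisfies (a).
\end{proof}

\begin{coro}\label{cor:compare}
The identity $\sOper_{\Mor}\to\sOper_{\alg}$ is a left Quillen functor. Its derived functor is fully faithful and is not an equivalence.
\end{coro}
\begin{proof}
We have $\mathcal I\subseteq\mathcal I_{\alg}$ up to isomorphism. The proof of Theorem 2(i) shows that Morita trivial cofibrations are algebraic weak equivalences. So the identity is left Quillen. By Lemma~\ref{lem:criterion}, every algebraic weak equivalence is a Morita weak equivalence. Thus the derived unit is invertible, and the derived counit at $P$ is $QP\to P$. If $P$ is the commutative operad, then $QP(2)$ is contractible with a free action of $\Sigma_2$, since cofibrant operads are $\Sigma$-cofibrant. The map $QP(2)/\Sigma_2\to *$ is not a weak equivalence, so (a) fails.
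\end{proof}

\section{A base with no algebraic model structure}

In this last section we prove Theorem 4. Let $\V$ be the Boolean lattice $\{0,a,b,1\}$, with $a\wedge b=0$ and $a\vee b=1$, and with tensor product $\wedge$. The weak equivalences are the identities, $0\to a$ and $0\to b$. The cofibrations are the identities and the maps with target $1$. All maps are fibrations.

Every map is a cofibration or a weak equivalence, and the model category axioms are immediate. The cofibrations are generated by $0\to1$, so the unit is cofibrant. A pushout product of two cofibrations is an identity or has target $1$. The trivial cofibrations are the identities. Hence $\V$ is a combinatorial symmetric monoidal model category, and $\VCat$ and $\VOper$ are admissible.

The cofibrant left modules over a $\V$-category $B$ are the free modules $t\mapsto\bigvee_{s\in S}B(s,t)$ on sets $S$ of objects. So if $g\colon B\to B'$ induces a Quillen equivalence, then for all $S$ and $t$
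\begin{equation}\label{eq:test}
\bigvee_{s\in S}B(s,t)=1\quad\Longleftrightarrow\quad\bigvee_{s\in S}B'(gs,gt)=1.
\end{equation}
The converse holds if $g$ is bijective on objects.

\begin{proof}[Proof of Theorem 4]
For $u,v\in\V$, let $D_{u,v}$ be the $\V$-category with objects $x,y,z$ in which $D_{u,v}(y,x)=u$, $D_{u,v}(z,x)=v$, and the other morphism objects between distinct objects are $0$. The functor $w\colon D_{1,0}\to D_{1,a}$ that is the identity on objects induces a Quillen equivalence. Indeed, \eqref{eq:test} only needs checking for $t=x$, and there both sides hold exactly when $S$ meets $\{x,y\}$.

Suppose that $\VCat$ or $\VOper$ has a model structure as in the statement. Factor $w$ as a trivial cofibration $i\colon D_{1,0}\to E$ followed by a trivial fibration $p\colon E\to D_{1,a}$. Since $E$ maps to a category and $0$ is the least element of $\V$, it has only unary operations. The functor $j_!$ preserves pushouts and pullbacks, so we can work in $\VCat$. Denote the images of $x,y,z$ in $E$ by the same letters. Then $E(z,x)\le a$.

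If $E(z,x)=a$, form the pushout $D_{1,b}\to E'$ of $i$ along $D_{1,0}\to D_{1,b}$. We have $E'(z,x)\ge a\vee b=1$, whereas $D_{1,b}(z,x)=b$. So this trivial cofibration violates~\eqref{eq:test} for $S=\{z\}$ and $t=x$.

If $E(z,x)=0$, form the pullback $E''\to D_{b,a}$ of $p$ along $D_{b,a}\to D_{1,a}$. We have $E''(y,x)\vee E''(z,x)\le b$, whereas the corresponding join in $D_{b,a}$ is $1$. So this trivial fibration violates~\eqref{eq:test} for $S=\{y,z\}$ and $t=x$.

Both cases are contradictory.
\end{proof}

\end{document}
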